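\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\df}[1]{[\![#1]\!]}

\title{Half-space Airy line ensembles with general drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The half-space Airy line ensembles of Dimitrov and Yang satisfy the half-space Brownian Gibbs property with alternating drifts. We construct and characterize such ensembles for every drift sequence with $\sum_k k^{-7/3}\max_{j\le k}|\mu_1+\dots+\mu_j|<\infty$, and show that they converge to the Airy line ensemble far from the origin. For drifts bounded from above or from below the condition reads $\sum_i|\mu_i|i^{-4/3}<\infty$, and we prove that it is also necessary for a parabolic ensemble to exist.
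\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
A boundary can change the fluctuations of a model in the Kardar--Parisi--Zhang (KPZ) class. Baik and Rains \cite{BR} found this for random involutions, and the crossover between boundary and bulk statistics was later computed for polynuclear growth \cite{SI} and last passage percolation \cite{BBCS}. Gibbsian line ensembles entered the half-space theory through the log-gamma polymer \cite{BCD}. In this language the boundary is encoded by one drift for each curve. The solvable models above correspond to a one-parameter family of drift sequences. This paper asks which other sequences are compatible with Airy behavior in the bulk.

\subsection{Half-space Airy line ensembles and their drifts}
We recall the Gibbs property from \cite[Definition 2.7]{DY}.

\begin{definition}\label{D1}
Let $\mu\in\mathbb R^{\mathbb N}$ and let $\cL_1>\cL_2>\cdots$ be random continuous functions on $[0,\infty)$. Let $\cF_{k,T}$ be generated by the $\cL_i(t)$ with $i>k$ or $t\ge T$. The ensemble $\cL$ has the \emph{half-space Brownian Gibbs property with drifts $\mu$} if the following holds for all $k$ and $T>0$. Given $\cF_{k,T}$, the curves $s\mapsto\cL_i(T-s)$, $i\le k$, are independent Brownian motions with drifts $\mu_i$, conditioned to avoid each other and $\cL_{k+1}(T-\cdot)$ on $[0,T]$. We write $\cG(\mu)$ for the set of laws with this property.
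\end{definition}

For $\mu_i=(-1)^i\sqrt2\varpi$, Dimitrov and Yang \cite[Theorem 1.4]{DY} constructed a Pfaffian ensemble $\mathcal A^{\mathrm{hs}}$ such that $2^{-1/2}(\mathcal A^{\mathrm{hs}}(t)-t^2)$ has law in $\cG(\mu)$. Dimitrov, Serio and Yang \cite{DSY} constructed its pinned limit $\varpi=\infty$, and Huang and Yang \cite{HY} proved concentration bounds for the whole family. Related objects are the half-space KPZ line ensemble \cite{DS} and directed landscape \cite{DZ}. All of these have a single boundary parameter. General drifts were proposed for study in \cite[Section 1.3]{DY}, and \cite[Remark 1.8]{DY} asks for an analogue of the Aggarwal--Huang characterization \cite{AH} of the Airy line ensemble $\mathcal A$ \cite{CH}.

\subsection{Main results}
For $\mu\in\mathbb R^{\mathbb N}$ put
\[
S_k=\mu_1+\dots+\mu_k,\qquad s_l=2^{-4l/3}\max_{2^l\le k<2^{l+1}}|S_k|,\qquad \|\mu\|=\sum_{l\ge0}s_l .
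\]
We have $\|\mu\|\le C\sum_i|\mu_i|i^{-4/3}$. If $\mu$ is bounded from above or from below, the two sides are finite together. Set $c_\alpha=(3\pi)^{2/3}/(2\alpha^{1/3})$.

\begin{theorem}\label{T1}
Suppose $\|\mu\|<\infty$. There are line ensembles $\cL^{\mu,\alpha}$, $\alpha>0$, with laws in $\cG(\mu)$ and $\E\cL_1^{\mu,\alpha}(0)=0$, such that the following hold.
\begin{enumerate}
\item Almost surely $t^{-2}\cL^{\mu,\alpha}_1(t)\to-\alpha/2$ and $k^{-2/3}\cL^{\mu,\alpha}_k(0)\to-c_\alpha$.
\item Let $\sigma=(2\alpha)^{-1/3}$. For some deterministic $h_t,v_t$ we have, as $t\to\infty$,
\[
\sigma^{-1}\big(\cL_i^{\mu,\alpha}(t+2\sigma^2s)-h_t-v_ts\big)\Rightarrow\mathcal A_i(s)-s^2
\]
in the topology of uniform convergence on compact subsets of $\mathbb N\times\mathbb R$.
\item If $\cL$ has law in $\cG(\mu)$, then its \emph{curvature} $-2\lim_{t\to\infty}t^{-2}\cL_1(t)$ exists in $[0,\infty)$ almost surely. If the curvature is almost surely positive, then the law of $\cL$ is a mixture of the laws of $\cL^{\mu,\alpha}+c$ over $\alpha>0$ and $c\in\mathbb R$.
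\end{enumerate}
\end{theorem}

The second theorem shows that the hypothesis is sharp.

\begin{theorem}\label{T2}
Let $\mu\in\mathbb R^{\mathbb N}$ and $\alpha\in(0,\infty)$. Suppose that $t^{-2}\cL_1(t)\to-\alpha/2$ in probability under some law in $\cG(\mu)$. Then
\begin{enumerate}
\item $\limsup_k k^{-4/3}S_k\le0$;
\item if $\mu$ is bounded from above or from below, then $\sum_i|\mu_i|i^{-4/3}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every bounded sequence is covered by Theorem \ref{T1}. For $\mu_i=i^\gamma$ or $\mu_i=-i^\gamma$ a parabolic ensemble exists if and only if $\gamma<1/3$. For $\mu_i=(-1)^ii^\gamma$ one exists if and only if $\gamma<4/3$. For $\mu_i=(-1)^i\sqrt2\varpi$ the ensemble of \cite{DY} is $\cL^{\mu,\sqrt2}$ plus a deterministic constant, see Section \ref{S72}.
\end{remark}

\begin{remark}
Propositions \ref{Pgas} and \ref{Pdbm} describe $\cL^{\mu,\alpha}$. At the origin it is a $\beta=1$ log-gas tilted by $\exp(\sum_i\mu_ix_i)$, and it then evolves as an infinite $\beta=2$ Dyson Brownian motion. We claim no Pfaffian formula for general $\mu$. We also do not classify the ensembles of curvature zero, and for drifts unbounded in both directions our necessary and sufficient conditions do not match in general.
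\end{remark}

\subsection{Ideas behind the proof and paper outline}
Section \ref{S2} collects tools. In Sections \ref{S3} and \ref{S4} the drifts are arbitrary. There we squeeze the gaps of an extremal ensemble between those of two Dyson Brownian motions, which identifies both its dynamics and its conditional laws at the origin. In Section \ref{S5} a loop equation gives a sum rule in which the drifts enter through $\sum_i\mu_i(r+x_1-x_i)^{-2}$, where $x_i=\cL_i(0)$. Since $|x_i|$ is of order $i^{2/3}$, this explains the exponent $4/3$. The sum rule yields Theorem \ref{T2} and bounds that are uniform in $\mu$. Section \ref{S6} proves uniqueness by coupling two log-gases and studying the configuration formed by the larger of each pair of gaps. Section \ref{S7} constructs the ensembles as limits of tilts of the $\varpi=0$ ensemble of \cite{DY}.

Several ingredients come from earlier work. Gap monotonicity for bridges is due to \cite{AH}, and monotonicity of the gap dynamics of a log-gas was used by Tsai \cite{Ts}. Log-concavity was applied to line ensembles in \cite{Wu,HY}. For infinite Dyson Brownian motion see \cite{KT,AL}, and for Airy limits from general initial data, of which Lemma \ref{Ledge} is a variant, see \cite{Sh,NV}. Loop equations are classical \cite{Jo}, and \cite{BH} uses them to characterize the untilted Airy$_\beta$ processes. Step 5 of Section \ref{S6} adapts Liggett's idea \cite{Li} that discrepancies of opposite signs cannot coexist in a stationary coupling.

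\section{Half-space line ensembles}\label{S2}
This section records the facts we need about avoiding bridges and extremal laws. Throughout, $C$ and $c$ are positive constants that may change from line to line.

\subsection{Avoiding Brownian bridges}
By \emph{bridges with data $(x,y,f)$} we mean $N$ Brownian bridges on $[0,T]$ from $x$ to $y$, conditioned to stay ordered and above the continuous floor $f$. They are \emph{free} if $f=-\infty$. Coinciding endpoints are allowed by continuity. By the Karlin--McGregor and Harish-Chandra--Itzykson--Zuber formulas, the partition function of free bridges is
\begin{equation}\label{HC}
Z_T(x,y)=c_{N,T}\,\Delta(x)\Delta(y)e^{-(|x|^2+|y|^2)/2T}I(x),\qquad I(x)=\int_{U(N)}e^{\sum_{i,j}x_iy_j|U_{ij}|^2/T}dU,
\end{equation}
where $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The function $\log I$ is symmetric and convex, and
\begin{equation}\label{HC2}
\log I(x)=T^{-1}y_1\textstyle\sum_ix_i+O\big(T^{-1}(y_1-y_N)\sum_i|x_i|\big).
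\end{equation}
Dyson Brownian motion $\cD^N$ from $x$ is the ordered spectrum of $\operatorname{diag}(x_1,\dots,x_N)+W_t$, where $W$ is a Hermitian Brownian motion. Given $\cD^N(T)$ it consists of free bridges. Free bridges from $x$ to $0$ have the law of $(1-t/T)\cD^N(t/(1-t/T))$.

\begin{lemma}\label{Lmono}
Let $\cQ,\cQ'$ be bridges with data $(x,y,f)$ and $(x',y',f')$. If one of the following families of inequalities holds at times $0$ and $T$, then in some coupling it holds at all times.
\begin{enumerate}
\item[(a)] $\cQ_k\le\cQ'_k$ for all $k$, provided $f\le f'$. Here $\cQ$ may also be conditioned to stay below a ceiling.
\item[(b)] $\sum_{i\le k}\cQ_i\le\sum_{i\le k}\cQ_i'$ for all $k$, provided $f=f'$.
\item[(c)] $\cQ_k-\cQ_{k+1}\le\cQ'_k-\cQ'_{k+1}$ for all $k<N$, provided $f'=-\infty$.
\end{enumerate}
\end{lemma}

Part (a) is standard \cite[Lemmas 2.6 and 2.7]{CH}. Parts (b) and (c) are proved in Appendix \ref{SA}. The \emph{chord} of a curve is the affine function with the same endpoints. By (a) and the usual bounds on $\|W_t\|$, there is an absolute $C_0$ such that free bridges satisfy
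\begin{equation}\label{W}
\operatorname{chord}(\cQ_N)-C_0\sqrt{NT}\le\cQ_N\le\cQ_1\le\operatorname{chord}(\cQ_1)+C_0\sqrt{NT}
\end{equation}
with high probability, meaning with probability tending to one as $N\to\infty$.

\subsection{Extremal laws}
By Girsanov's theorem, the drifts in Definition \ref{D1} amount to the weight $\exp(\sum_{i\le k}\mu_i\cL_i(0))$. Adding $ct$ to all curves replaces each $\mu_i$ by $\mu_i-c$. Every law in $\cG(\mu)$ has the usual Brownian Gibbs property on compact subintervals of $[0,\infty)$ \cite[Lemma 2.9]{DY}.

Call a law in $\cG(\mu)$ \emph{extremal} if the tail $\bigcap_n\cF_{n,n}$ is trivial. Every law in $\cG(\mu)$ is a mixture of extremal ones, and every extremal law is a weak limit of resampling laws with deterministic boundary data \cite[Chapter 7]{Ge}. We write
\[
\ell_k(t)=\E\cL_k(t),\quad X_k=\cL_1+\dots+\cL_k,\quad x_k=\cL_k(0),\quad \xi_k=x_1-x_k,\quad d_k=\E\xi_k .
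\]
A resampling law is a Gaussian law conditioned on a convex set. An extremal law therefore has the following properties.

\smallskip
\noindent(E1) Its finite-dimensional marginals are log-concave. We use these standard facts about a real log-concave $Y$. The tails of $Y-\E Y$ are exponential on the scale of the standard deviation. If $Y\ge0$, then $\PP(Y>u\E Y)\le Ce^{-cu}$ and $\PP(Y<u\E Y)\le Cu$. Weak convergence of log-concave laws implies convergence of moments.

\smallskip
\noindent(E2) Harg\'e's inequality \cite{Ha} states that a law with log-concave density with respect to a Gaussian law is dominated by it in the convex order, once both are centered. Hence nonnegative convex functionals of the increments of $(\cL_k-\ell_k)_{k\ge1}$ have expectation at most that for independent Brownian motions. In particular, $\cL_k(t)=\ell_k(t)+o(t^{2/3})$ almost surely.

\smallskip
\noindent(E3) Let $h$ be continuous, piecewise linear and compactly supported, and let $\tau_h$ add $h$ to the top $k$ curves. If both $E$ and $\tau_hE$ consist of strictly ordered configurations, the Cameron--Martin formula gives
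\begin{equation}\label{CM}
\PP(\tau_hE)=\E\Big[\mathbf 1_E\exp\Big(S_kh(0)-\int h'\,dX_k-\frac k2\int (h')^2\Big)\Big].
\end{equation}
For $h\ge0$ take $E$ to be the whole space, replace $h$ by $\epsilon h$ and apply Jensen's inequality. As $\epsilon\to0$ we get $S_kh(0)\le\int h'\,d\E X_k$. Thus $\E X_k(t)+S_kt$ is concave and nonincreasing.

\section{Regular ensembles}\label{S3}
Here and in Section \ref{S4} the drifts are arbitrary. We call an extremal law \emph{regular} if for every $k$
\begin{equation}\label{reg}
\liminf_{T\to\infty}T^{-1}(\ell_1(T)-\ell_k(T))=0 .
\end{equation}
We show that superlinear decay implies regularity, that the floor of a regular ensemble can be ignored, and that $x=\cL(0)$ is a log-gas.

\subsection{Comparison with Dyson Brownian motion}

\begin{lemma}\label{Lgap}
Suppose an extremal law satisfies \eqref{reg} for some $k$. Given $\cL(s)$, the first $k-1$ gaps of $\cL(s+\cdot)$ are stochastically dominated by those of $\cD^k$ started from $\cL(s)$. In particular,
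\begin{equation}\label{gap}
\ell_i(t)-\ell_k(t)\le\ell_i(s)-\ell_k(s)+C\sqrt{k(t-s)}\qquad(i<k,\ s<t),
\end{equation}
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Resample $k$ curves on $[s,T]$ and remove the floor using Lemma \ref{Lmono}(c). Subtract a linear function so that the terminal data satisfy $y_1=0$. Along a sequence of $T$ we have $y/T\to0$ almost surely. By \eqref{HC} and \eqref{HC2}, the density of the free bridges with respect to $\cD^k$ on a fixed time interval then tends to one. This gives the domination, and \eqref{gap} follows from Weyl's inequality.
\end{proof}

\begin{lemma}\label{Lreg}
An extremal law with $\ell_1(t)/t\to-\infty$ is regular.
\end{lemma}
Since $\ell_1$ is concave, an extremal law that is not regular therefore has curvature zero.
\begin{proof}
Suppose \eqref{reg} holds for $k$ and fails for $k+1$. By \eqref{gap}, $\ell_k(t)-\ell_{k+1}(t)\ge ct$ for large $t$. By (E2), the event $E=\{\cL_k-\cL_{k+1}>1\text{ on }[a,\infty)\}$ has positive probability for some $a$. Apply \eqref{CM} to the tent function supported on $[a,T]$ with $h(a+1)=-1$. The exponent tends to $+\infty$ as $T\to\infty$, because $X_k(T)/T\to-\infty$. By Fatou's lemma this contradicts $\PP(\tau_hE)\le1$.
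\end{proof}

\begin{lemma}\label{Lsqrt}
Under a regular law, $\cL_k(s)/\sqrt k\to-\infty$ almost surely for each $s\ge0$.
\end{lemma}
\begin{proof}
Fix $\tau>0$ and $\theta=1/100$. Outside an event of probability $Ce^{-ck}$ we have
\begin{align*}
\cL_1(s+\tau)-\cL_k(s+\tau)&\le\cL_1(s)-\cL_k(s)+6\sqrt{k\tau},\\
\cL_1(s+\theta\tau)&\ge(1-\theta)\cL_k(s)+\theta\cL_k(s+\tau)+\sqrt{k\theta\tau}.
\end{align*}
The first line follows from Lemma \ref{Lgap}. The second follows by lowering the top $k$ curves to free bridges that all have the endpoints of $\cL_k$. By the Borel--Cantelli lemma, $\limsup_k\cL_k(s)/\sqrt k\le-(\sqrt\theta-6\theta)\sqrt\tau$. Now let $\tau\to\infty$.
\end{proof}

\subsection{Removing the floor}

\begin{proposition}\label{Pfloor}
Fix a regular law, $T>0$ and a countable set of times in $[0,T]$. Given $\cL(0)$ and $\cL(T)$, let $\cM^N$ be free bridges with the endpoints of $\cL_1,\dots,\cL_N$. In some coupling, $\cM_k^N(t)\uparrow\cL_k(t)$ as $N\to\infty$, for all $k$ and all these times.
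\end{proposition}
\begin{proof}
By Lemma \ref{Lmono}(a), given the endpoints, the $\cM^N$ increase stochastically and are dominated by $\cL$. It therefore suffices to show, for all $k,t,u$, that
\begin{equation}\label{goal}
\sup_N\PP\Big(\sum_{i\le k}\cM_i^N(t)>u\Big)\ge\PP(X_k(t)>u).
\end{equation}
We compare $\cM^N$ with a slight dilation of $\cL$. Constants may depend on $T$ and on the law.

\smallskip
\noindent{\bf Step 1.} We first find deep curves that are almost affine. By Lemma \ref{Lsqrt} and Fatou's lemma, $\ell_k(T)/\sqrt k\to-\infty$. Hence $(\ell_N(T)-\ell_{2N}(T))/\sqrt N\to\infty$ along a sequence of $N$, to which we now restrict. By (E1), \eqref{gap} and (E2),
\begin{equation}\label{sep}
N^{-1/2}\min_{[0,T]}(\cL_N-\cL_{2N})\to\infty\quad\text{in probability.}
\end{equation}
Let $\mathfrak c$ be the chord of $\cL_N$, and let $\mathfrak l$ be the lowest parallel line lying above both $\mathfrak c$ and $\cL_{2N}$. Resample the curves $N,\dots,2N-1$. Remove their ceiling, raise their floor to $\mathfrak l$, and raise their endpoints to $\mathfrak l+2C_0\sqrt{NT}$. Then \eqref{W} gives $\cL_N\le\mathfrak l+3C_0\sqrt{NT}$ with high probability. If $\mathfrak l\ne\mathfrak c$, then $\mathfrak l$ touches $\cL_{2N}$, which is incompatible with \eqref{sep}. So $\cL_N\le\mathfrak c+C\sqrt N$ with high probability. By \eqref{gap} and (E2), the slope of $\mathfrak c$ is at least $-C\sqrt N$ with high probability.

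\smallskip
\noindent{\bf Step 2.} For $\lambda\in(1/2,1)$ and $\eta>0$, the ensemble $\hat\cL(t)=\lambda^{-1}\cL(\lambda^2t)-\eta$ has the Brownian Gibbs property. By Step 1 and Lemma \ref{Lsqrt}, with high probability
\begin{equation}\label{low}
\hat\cL_N\le\mathfrak c+(\lambda^{-1}-1)\cL_N(0)+C\sqrt N<\mathfrak c-C_0\sqrt{NT}\quad\text{on }[0,T].
\end{equation}
Let $E_\lambda$ be the event that $\hat X_k\le X_k$ at times $0$ and $T$, for all $k$. We claim that $\PP(E_\lambda)\to1$ as $\lambda\to1$. At time $0$ this follows from $X_k\le k\cL_1$. For time $T$, concavity and \eqref{gap} give
\[
\E[X_k(\lambda^2T)-X_k(T)]\le(1-\lambda^2)T\,\E[X_k(T)-X_k(T+1)]\le C(1-\lambda)k^{3/2}.
\]
Let $\zeta_k$ be the centered version of $X_k(\lambda^2T)-X_k(T)$. Then
\[
\lambda\big(\hat X_k(T)-X_k(T)+\eta k\big)\le(1-\lambda)\big(Ck^{3/2}+X_k(T)\big)+\zeta_k .
\]
Lemma \ref{Lsqrt} gives $\sup_k(Ck^{3/2}+X_k(T))<\infty$, and (E2) gives $\sum_k\E(\zeta_k/k)^4\le C(1-\lambda)^2$. The claim follows.

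\smallskip
\noindent{\bf Step 3.} Resample the top $N-1$ curves of $\hat\cL$ on $[0,T]$. On $E_\lambda$ and the event \eqref{low}, Lemma \ref{Lmono}(b) bounds their partial sums by those of $\cM^{N-1}$ conditioned to avoid $\hat\cL_N$. By \eqref{W} the conditioning event has probability $1-o(1)$. Letting $N\to\infty$, then $\lambda\to1$, then $\eta\to0$ proves \eqref{goal}.
\end{proof}

\subsection{The log-gas at the origin}

\begin{proposition}\label{Pgas}
Under a regular law, $\sum_j(1+x_j^2)^{-1}<\infty$ almost surely. There is a function
\[
m(z)=\beta+\sum_{j\ge1}\Big(\frac1{z-x_j}+\frac{x_j}{1+x_j^2}\Big),
\]
with $\beta$ random, such that the following holds for each $n$. The function $m_n(z)=m(z)-\sum_{j\le n}(z-x_j)^{-1}$ is determined by $x_{>n}$, and the density $p_n$ of $x_1,\dots,x_n$ given $x_{>n}$ satisfies
\begin{equation}\label{DLR}
\partial_i\log p_n=\mu_i+\sum_{j\le n,\,j\ne i}\frac1{x_i-x_j}+m_n(x_i)\qquad\text{on }\{x_1>\dots>x_n>x_{n+1}\}.
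\end{equation}
\end{proposition}
\begin{proof}
By the Gibbs property, (E1) and martingale convergence, $p_n$ exists and is positive and log-concave, hence continuous. We call a function Schur-convex (Schur-concave) if it is nondecreasing (nonincreasing) in each direction $\mathbf e_i-\mathbf e_{i+1}$.

\smallskip
\noindent{\bf Step 1.} Given $\cF_{N,T}$, the density of $x_1,\dots,x_N$ is proportional to $e^{\mu\cdot x}Z_T(x,y)P(x)$. Here $y=\cL(T)$, and $P(x)$ is the probability that the free bridges avoid $\cL_{N+1}$. The function $P$ is Schur-concave. Indeed, move $x$ in the direction $\mathbf e_i-\mathbf e_{i+1}$ and couple the two free systems by Lemma \ref{Lmono}(b). Their total sums are ordered and equal in law, hence equal, so the lowest curve moves down.

By \eqref{reg} there are times $T\to\infty$ and events in $\cF_{N,T}$, of probability tending to one, on which $(y_1-y_N)/T\to0$ uniformly. On these events, \eqref{HC2} shows that the density divided by $e^{\mu\cdot x}\Delta(x)$ is Schur-concave up to a factor $1+o(1)$, uniformly on compact sets. Average over these events given $x_{>N}$. The averaged densities converge to $p_N$ in $L^1$, so $p_N/(e^{\mu\cdot x}\Delta(x))$ is Schur-concave.

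Moving $(x_1,x_2)$ to $(x_1+\epsilon,x_2-\epsilon)$ multiplies $(x_1-x_j)(x_2-x_j)$ by at most $1-\epsilon^2\xi_j^{-2}$. Since $p_2>0$, letting $N\to\infty$ shows that $\sum_{j\ge2}\xi_j^{-2}<\infty$. We may thus define
\[
F_n=\log p_n-\mu\cdot x-\log\Delta(x_1,\dots,x_n)-\sum_{i\le n<j}\Big(\log\frac{x_i-x_j}{(1+x_j^2)^{1/2}}+\frac{x_ix_j}{1+x_j^2}\Big),
\]
and the same limit shows that $F_n$ is Schur-concave in $x_1,\dots,x_n$.

\smallskip
\noindent{\bf Step 2.} Condition on $x_{>n}$ and $\cL(T)$. In this step $x,x'$ denote values of the first $n$ coordinates. Let $Z(x;f)$ be the partition function of $n$ bridges above $f$. The joint law of $x$ and $f=\cL_{n+1}$ has the form $e^{\mu\cdot x}Z(x;f)\,dx\,\pi(df)$. Put $q(x)=\int Z(x;f)\pi(df)$, and let $Z^N(x)$ be the partition function of $\cM^N$. Then
\[
\frac{q(x')}{q(x)}=\E\Big[\frac{Z(x';\cL_{n+1})}{Z(x;\cL_{n+1})}\Big|x\Big],\qquad
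\frac{Z^N(x')}{Z^N(x)}=\E\Big[\frac{Z(x';\cM^N_{n+1})}{Z(x;\cM^N_{n+1})}\Big|x\Big].
\]
Apply Proposition \ref{Pfloor} with a dense set of times. A bridge almost surely does not touch a continuous function without crossing it \cite[Corollary 2.9]{CH}, so $Z(\cdot;\cM^N_{n+1})\to Z(\cdot;\cL_{n+1})$. Fatou's lemma, applied to both $(x,x')$ and $(x',x)$, gives $Z^N(x')/Z^N(x)\to q(x')/q(x)$ for almost every pair.

Convex functions that converge almost everywhere converge locally uniformly. So by \eqref{HC}, if $p_n$ is replaced by $e^{\mu\cdot x}q(x)$ in the definition of $F_n$, then $F_n+|x|^2/2T$ is convex and Schur-convex. Both properties survive averaging the density over $\cL(T)$. Letting $T\to\infty$ shows that $F_n$ is convex and Schur-convex.

\smallskip
\noindent{\bf Step 3.} By Steps 1 and 2, $F_n=\varphi_n(x_1+\dots+x_n)$ with $\varphi_n$ convex. For $N>n$, the functions $\varphi_n(s)$ and $\varphi_N(s+x_{n+1}+\dots+x_N)$ differ by an affine function. Put $x_j'=(x_j+x_{j+1})/2$ for $2\le j\le N$ and $x_1'=x_1+(x_2-x_{N+1})/2$, which preserves the sum. Concavity of $\log p_N$ in the first coordinate near $x'$ gives $\varphi_n''\le\sum_{j\ge2}(x_1'-1-x_j)^{-2}$, as distributions, near $x_1+\dots+x_n$. This bound tends to zero as $N\to\infty$. So $\varphi_n$ is affine, which is \eqref{DLR}.
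\end{proof}

For $r\ge1$ define
\[
a_j=(r+\xi_j)^{-1},\qquad A_p=\sum_{j\ge1}a_j^p,\qquad M(r)=-m(x_1+r),\qquad \bar M=\E M,\qquad A=\E A_2 .
\]
Note that $M'=A_2$.

\begin{lemma}\label{Lconc}
Under a regular law, $\Var(\sum_{i\le k}\theta_ix_i)\le C|\theta|^2d_k^2/k$ whenever $\sum_i\theta_i=0$. Moreover,
\begin{gather}
\PP\big(|\xi_k-d_k|>ud_k/\sqrt k\big)\le Ce^{-cu},\label{conc}\\
\|A_2\|_{L^p}\le C_pA,\qquad\Var M(r)\le A(r)<\infty,\label{varM}
\end{gather}
with constants independent of the law. As $r\to\infty$, almost surely $A_2(r)\sim A(r)\sim\sum_j(r+d_j)^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{DLR}, the Hessian of $-\log p_N$ is the form $\mathcal H(u)=\sum_{i<j}(u_i-u_j)^2/(x_i-x_j)^2$, with $u_j=0$ for $j>N$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $F$ under $p_N$ by the mean of $\sup_u(\nabla F\cdot u)^2/\mathcal H(u)$. By Cauchy--Schwarz,
\[
(\theta\cdot u)^2\le|\theta|^2k^{-1}\xi_k^2\,\mathcal H(u),\qquad(\nabla M\cdot u)^2=\Big(\sum_{j\ge2}a_j^2(u_1-u_j)\Big)^2\le A_2\,\mathcal H(u).
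\]
Apply the inequality to bounded truncations of the two functions and let $N\to\infty$. Tail triviality gives both variance bounds, and (E1) gives \eqref{conc}. In particular $\xi_j/d_j\to1$ almost surely, so $\sum_{j\ge2}d_j^{-2}<\infty$. The remaining claims follow from \eqref{conc} and
\begin{equation}\label{aj}
|a_j^2-(r+d_j)^{-2}|\le C|\xi_j/d_j-1|(r+d_j)^{-2}+r^{-2}\mathbf 1\{\xi_j<d_j/2\}\qquad(j\ge2).\qedhere
\end{equation}
\end{proof}

\section{Asymptotic analysis}\label{S4}
We now identify a regular ensemble as a limit of Dyson Brownian motions and find its behavior at large times.

\subsection{The edge of Dyson Brownian motion}
Given $x_1>\dots>x_N$ and $t>0$, let $z_t>x_1$ solve $\sum_j(z_t-x_j)^{-2}=1/t$. Evaluate $a_j$ and $A_p$ at $r=z_t-x_1\ge\sqrt t$, and set
\[
\kappa=A_3^{1/3},\qquad\sigma_t=t\kappa,\qquad\varepsilon_t=a_1/\kappa,\qquad e(t)=z_t+tA_1 .
\]
Then $e'(t)=A_1$ and $e''(t)=-1/(2\sigma_t^3)$. Since $A_3\le a_1A_2$ and $r\ge\sqrt t$,
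\begin{equation}\label{eps}
\sigma_t^2\le\varepsilon_tt,\qquad\varepsilon_t^{-3}\ge\sum_j(1+\xi_j/\sqrt t)^{-3}.
\end{equation}

\begin{lemma}\label{Ledge}
Along any sequence of $(N,x,t)$ with $\varepsilon_t\to0$,
\[
\sigma_t^{-1}\big(\cD_i^N(t+2\sigma_t^2s)-e(t)-2\sigma_t^2se'(t)\big)\to\mathcal A_i(s)-s^2
\]
in finite-dimensional distributions. The values of $s$ may vary along the sequence if they converge to distinct limits.
\end{lemma}
\begin{proof}
Translate so that $z_t=0$. By \cite[Proposition 2.1]{KT}, $\cD^N$ is determinantal, and its kernel at $(t_1,y_1;t_2,y_2)$ is
\[
\frac1{(2\pi\mathsf i)^2\sqrt{t_1t_2}}\oint dz\int dw\,\frac{e^{(w-y_2)^2/2t_2-(z-y_1)^2/2t_1}}{w-z}\prod_j\frac{1+a_jw}{1+a_jz}-\mathbf 1_{t_1>t_2}\frac{e^{-(y_1-y_2)^2/2(t_1-t_2)}}{\sqrt{2\pi(t_1-t_2)}} .
\]
Here $z$ encircles the $x_j$ and $w$ runs up a vertical line to their right. Put $t_i=t+2\sigma_t^2s_i$, $y_i=t_iA_1+\sigma_tu_i$ and $(z,w)=(Z,W)/\kappa$. Multiply the kernel by $\sigma_te^{y_1^2/2t_1-y_2^2/2t_2}$. By \eqref{eps}, $t_i/t\to1$. With $\phi(u)=\log(1+u)-u+u^2/2$, the exponent in $W$ becomes
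\[
\sum_j\phi(a_jW/\kappa)-\frac t{t_2}(s_2W^2+u_2W)\longrightarrow W^3/3-s_2W^2-u_2W .
\]
The exponent in $Z$ has the same form with the opposite sign. Outside the unit disc, deform the contours to the rays $\arg W=\pm\pi/3$ and $\arg Z=\pm4\pi/5$, and join each pair by a vertical segment. We have
\[
\frac d{d\rho}\operatorname{Re}\phi(\rho e^{\mathsf i\theta})=\frac{\rho^2(\cos3\theta+\rho\cos2\theta)}{|1+\rho e^{\mathsf i\theta}|^2}.
\]
So on the rays the real part of the sum over $j$ is at most $-c|W|^3/(1+\varepsilon_t|W|)$ for $W$, and at least $c|Z|^3/(1+\varepsilon_t|Z|)$ for $Z$. By dominated convergence the kernel converges locally uniformly to
\[
\frac1{(2\pi\mathsf i)^2}\iint\frac{e^{W^3/3-s_2W^2-u_2W}}{e^{Z^3/3-s_1Z^2-u_1Z}}\frac{dZ\,dW}{W-Z}-\mathbf 1_{s_1>s_2}\frac{e^{-(u_1-u_2)^2/4(s_1-s_2)}}{\sqrt{4\pi(s_1-s_2)}},
\]
which is a kernel for $\mathcal A(s)-s^2$. The same bounds show that the one-point density is at most $Ce^{-cu}$ for $u\ge0$. Thus the point processes converge, the top particles are tight from above, and the limit has infinitely many points at each time. These three facts imply finite-dimensional convergence \cite[Propositions 2.19 and 2.21]{Di}.
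\end{proof}

\subsection{Large time behavior of regular ensembles}
For a regular law define $z_t,\sigma_t,\varepsilon_t$ as above from the infinite sequence $x$, and put
\begin{equation}\label{edge}
e(t)=\min_{z>x_1}(z+tm(z))=z_t+tm(z_t),\qquad\text{so that }e'(t)=m(z_t).
\end{equation}
By \eqref{eps}, $\varepsilon_t\to0$ as $t\to\infty$.

\begin{proposition}\label{Pdbm}
For each regular law there is a constant $b$ such that, given $x$,
\[
\cD^N(t)+t\,m_N(x_1+1)\to\cL(t)-bt
\]
in finite-dimensional distributions. Consequently, Lemma \ref{Ledge} holds for the conditional laws of $\cL(t)-bt$, with $e$ as in \eqref{edge}, and almost surely
\begin{equation}\label{top}
\ell_1(t)=e(t)+bt+o(t^{2/3}).
\end{equation}
\end{proposition}
\begin{proof}
Condition on $x$ and fix $T$. By Lemma \ref{Lgap}, the gaps of $\cD^N(T)$ dominate those of $\cL(T)$. For the reverse bound, use Lemma \ref{Lmono}(c) to compare $\cM^N$ on a long interval $[0,T']$ with free bridges ending at a single point. This shows that the gaps of $\cD^N(T)$ are dominated by those of $(1+T/T')\cM^N(T/(1+T/T'))$. Let $N\to\infty$ using Proposition \ref{Pfloor}, and then let $T'\to\infty$. We find that the gaps of $\cD^N(T)$ converge in law to those of $\cL(T)$. They thus converge in probability in a monotone coupling.

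Subtract from each system the linear function that moves its top curve to $0$ at time $T$. The endpoints of $\cD^N$ then lie below those of $\cL$ and converge to them. By Lemma \ref{Lmono}(a), $\cD^N$ is dominated by $\cL$, and it dominates $k$ free bridges that converge to $\cM^k$. Proposition \ref{Pfloor} now gives, in finite-dimensional distributions on $[0,T]$,
\begin{equation}\label{modlin}
\cD^N(t)-\tfrac tT\cD_1^N(T)\to\cL(t)-\tfrac tT\cL_1(T).
\end{equation}

After $t\,m_N(x_1+1)$ is added, the parameters in Lemma \ref{Ledge} converge to those defined above as $N\to\infty$. So \eqref{modlin} with $T=2t$, Lemma \ref{Ledge} and (E2) show that $u=\ell_1-e$ satisfies $u(2t)-2u(t)=o(t^{2/3})$. Hence $u(2^l)/2^l$ converges to some $b$. Replacing $m$ by $m_n$ changes $e(t)$ by $o(t)$, since the minimizers tend to infinity. Thus $b$ is tail measurable, and so it is constant. Letting $T=2^l\to\infty$ in \eqref{modlin} proves the convergence. The other claims follow by a diagonal argument and (E2).
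\end{proof}

\section{The sum rule}\label{S5}
This section relates the curvature of a regular law to its drifts, and proves Theorem \ref{T2}.

\subsection{Integration by parts}
The density $p_n$ vanishes on the boundary of its domain and decays exponentially. So for smooth vector fields $\psi$ that grow polynomially along with their derivatives,
\begin{equation}\label{IBP}
\E[\operatorname{div}\psi+\psi\cdot\nabla\log p_n\mid x_{>n}]=0 .
\end{equation}
Let $\pi_i=m_n(x_i)-m_n(x_1+r)\ge0$ and $\Pi_n=\sum_{i\le n}\pi_i$. Take $\psi=F\cdot(1,\dots,1)$ with $F\ge0$ a function of $\xi_2,\dots,\xi_n$. This field has no divergence, so
\begin{equation}\label{Pi}
\E[F\,\Pi_n]=\E\Big[F\Big(nM(r)+n\sum_{j\le n}a_j-S_n\Big)\Big].
\end{equation}
By approximation this holds for all such $F$ in $L^2$. For $n=1$, the bound $\xi_j^{-1}-a_j\ge ra_j^2$ gives
\begin{equation}\label{Mlow}
\bar M(r)\ge\mu_1-2+rA(r).
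\end{equation}
Write $\langle\mu,\psi\rangle=\sum_kS_k(\psi_k-\psi_{k+1})$. This equals $\sum_i\mu_i\psi_i$ if $\psi$ has finite support, or if $\mu$ has one sign and $\psi_k\downarrow0$. For $\psi_k\downarrow0$ we have
\begin{equation}\label{pair}
|\langle\mu,\psi\rangle|\le\sum_ls_l2^{4l/3}\psi_{2^l}.
\end{equation}

\begin{lemma}\label{Lloop}
Consider a regular law, and suppose that $\|\mu\|<\infty$ or that $\mu$ has one sign. Then $\Lambda(r)=\E[MA_2-A_3]+2r^{-3}$ satisfies $\Lambda'(r)=-2\E\langle\mu,a^3\rangle$.
\end{lemma}
\begin{proof}
We have $(x_i-x_j)^{-1}-a_j=a_j^2/(a_i-a_j)$. So for any field $\psi_i=a_i^2\gamma_i$ with $\gamma_i=0$ for $i>n$,
\begin{equation}\label{alg}
\sum_i\psi_i(\partial_i\log p_n-\mu_i)=-M\sum_i\psi_i-\sum_ia_i\psi_i+\sum_{i<j}a_i^2a_j^2\frac{\gamma_i-\gamma_j}{a_i-a_j}.
\end{equation}
Use $\gamma_i=(a_i-a_{n+1})^+$ in \eqref{IBP} and let $n\to\infty$. The difference quotients lie in $[0,1]$ and tend to $1$, and $\operatorname{div}\psi\to3(A_4-r^{-4})$. These limits commute with expectation by \eqref{varM}. For $\mu$ of one sign the term $\langle\mu,\psi\rangle$ converges monotonically. For $\|\mu\|<\infty$ it is dominated, by \eqref{pair} and the bounds $0\le\psi_k-\psi_{k+1}\le a_k^3-a_{k+1}^3$ and $a_k^2\le A_2/k$. We obtain
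\[
\E\big[\tfrac12A_2^2-MA_3+\tfrac32A_4-3r^{-4}+\langle\mu,a^3\rangle\big]=0,
\]
which is the claim.
\end{proof}

By \eqref{varM} and $A\ge r^{-2}$, and then by \eqref{Mlow},
\begin{equation}\label{Lam}
|\Lambda-\bar M\bar M'|\le CA^{3/2},\qquad Q(r):=rA(r)^2\le2\Lambda(r)+C,
\end{equation}
where $C$ depends only on $|\mu_1|$.

\subsection{The curvature}

\begin{lemma}\label{Lcurv}
If a regular law has $\Lambda(r)\to\alpha\in[-\infty,\infty]$, then $\alpha\ge0$ and the curvature is almost surely $\alpha$. If $\alpha<\infty$, then $k^{-2/3}d_k\to c_\alpha$, where $c_0=\infty$.
\end{lemma}
\begin{proof}
Since $A(r)\to0$, \eqref{Lam} gives $\bar M^2/r\to2\alpha$. By \eqref{Mlow}, $\bar M/\sqrt r\to\sqrt{2\alpha}$. By Lemma \ref{Lconc} the same holds almost surely for $M$. Then \eqref{edge} gives $e(t)/t^2\to-\alpha/2$, and \eqref{top} identifies the curvature. If $\alpha<\infty$, concavity of $\bar M$ gives $\sqrt r\sum_j(r+d_j)^{-2}\to\sqrt{\alpha/2}$. By the continuity theorem for Stieltjes transforms,
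\begin{equation}\label{rho}
R^{-3/2}\sum_j\delta_{d_j/R}\to\rho(u)\,du,\qquad\rho(u)=\pi^{-1}\sqrt{2\alpha u},
\end{equation}
vaguely as $R\to\infty$. This is the last claim.
\end{proof}

Put $\Theta_p(r)=\sum_ls_l2^{4l/3}(r+2^{2l/3})^{-p}$. If $\|\mu\|<\infty$, then $\Theta_2(r)\to0$ as $r\to\infty$.

\begin{proposition}\label{Pap}
If $\|\mu\|<\infty$, every regular law has a finite deterministic curvature $\alpha$. If $\alpha>0$, then
\[
k^{-2/3}d_k\to c_\alpha,\qquad\E M(1)^2\le C,\qquad\Var X_k(0)\le Ck^{4/3}.
\]
These statements are uniform over all regular laws of curvature $\alpha$ whose drifts have $k$-th partial sum at most $|S_k|$ in absolute value for each $k$.
\end{proposition}
\begin{proof}
Let $D_l=1+d_{2^l}$ and $K(R)=\max_{[1,R]}Q$. Jensen's inequality gives $2^l\le4D_l^2A(D_l)$, and so
\begin{equation}\label{Dl}
2^{4l/3}D_l^{-2}\le CQ(D_l)^{2/3}.
\end{equation}
As $A$ decreases, $Q(D)\min(1,R/D)\le K(R)$ for all $D\ge1$. Lemma \ref{Lloop}, \eqref{pair} and \eqref{conc} now give
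\[
\int_1^R|\Lambda'|\le C\sum_ls_l2^{4l/3}\Big(D_l^{-2}\min(1,R/D_l)+e^{-c2^{l/2}}\Big)\le C\|\mu\|\big(1+K(R)^{2/3}\big).
\]
With \eqref{Lam} this yields $K(R)\le C(1+|\Lambda(1)|+K(R)^{2/3})$. So $K=K(\infty)$ is finite, and $\Lambda$ has a finite limit $\alpha$, which is the curvature by Lemma \ref{Lcurv}. We have proved the sum rule
\[
\Lambda(r)=\alpha+\E\langle\mu,a^2\rangle .
\]

The same estimates give $K\le C(1+\alpha+K^{2/3})$, so $K$ is uniformly bounded. All bounds from here on are uniform. By \eqref{Dl}, $1+d_j\ge cj^{2/3}$. Therefore
\[
\bar M\bar M'=\alpha+O\big(\Theta_2(r)+r^{-3/4}\big).
\]
Since $\bar M'(1)\ge1$, this bounds $|\bar M(1)|$, and hence $\E M(1)^2$. Integrating gives $\bar M/\sqrt r\to\sqrt{2\alpha}$ uniformly. By \eqref{aj}, $A(r)-\sum_j(r+d_j)^{-2}=O(r^{-5/4})$. So \eqref{rho} holds along any sequence of laws and $R\to\infty$, and the convergence of $k^{-2/3}d_k$ is uniform.

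Finally, let $Y_k=(X_k(0)-\E X_k(0))/k$. Lemma \ref{Lconc} gives $\|Y_k-Y_{2k}\|_{L^2}\le Ck^{-1/3}$. The limit of $Y_{2^lk}$ is tail measurable and centered, hence zero. Thus $\|Y_k\|_{L^2}\le Ck^{-1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For part (2), add a linear function so that $\mu$ has one sign. Then $\Lambda$ is monotone for each regular law. By Lemmas \ref{Lreg} and \ref{Lcurv}, each extremal law has a curvature in $[0,\infty]$. So the hypothesis provides a regular law of curvature $\alpha$. For this law, Lemma \ref{Lloop} and Jensen's inequality give
\[
\infty>|\Lambda(1)-\alpha|=\sum_i|\mu_i|\,\E(1+\xi_i)^{-2}\ge\sum_i|\mu_i|(1+d_i)^{-2}.
\]
Since $d_i\sim c_\alpha i^{2/3}$, part (2) follows.

For part (1), suppose $S_n\ge\epsilon n^{4/3}$ along a sequence of $n$. Along a subsequence, almost surely $n^{-2/3}\cL_1(un^{1/3})\to-\alpha u^2/2$ for all rational $u>0$. Take an extremal component with this property. It is regular by Lemma \ref{Lreg}. By \eqref{top} the rescaled concave functions $e$ have the same limit, so their derivatives converge too. Then \eqref{edge} gives $n^{-1/3}M(rn^{2/3})\to\sqrt{2\alpha r}$ for $r>0$. By \eqref{varM} the same holds for $\bar M$, and \eqref{rho} follows along $R=n^{2/3}$. Define
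\[
\mathsf m(r)=-\sqrt{2\alpha r}-\int_0^{c_\alpha}\frac{\rho(v)\,dv}{r+v}.
\]
Since $\mathsf m'(r)=-\int_{c_\alpha}^\infty(r+v)^{-2}\rho(v)\,dv$, this function extends analytically to $r>-c_\alpha$. Apply \eqref{Pi} with $F=1$ and $r=n^{2/3}$, and use Fatou's lemma for $\Pi_n$. As $\int_0^{c_\alpha}\rho=1$, we get
\[
\epsilon\le-\mathsf m(1)-\int_0^{c_\alpha}\big(\mathsf m(-u)-\mathsf m(1)\big)\rho(u)\,du=\int_0^{c_\alpha}\rho(u)\,\mathrm{p.v.}\!\int_0^{c_\alpha}\frac{\rho(v)\,dv}{v-u}\,du .
\]
The right side vanishes by antisymmetry, a contradiction.\qed

\section{Uniqueness}\label{S6}
The whole of this section is devoted to the following statement.

\begin{proposition}\label{Puniq}
Let $\|\mu\|<\infty$ and $\alpha>0$. There is at most one regular law in $\cG(\mu)$ with curvature $\alpha$ and $\E x_1=0$.
\end{proposition}
\begin{proof}
Let $x,\tilde x$ be the configurations at the origin for two such laws, with gaps $g_l,\tilde g_l$. Steps 1 and 2 introduce two test functions, Step 3 constructs a coupling, and Steps 4--6 show that the gaps agree in it.

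\smallskip
\noindent{\bf Step 1.} Fix $t\ge1$. For a configuration of $n$ points, evaluate $a_j$ and $A_p$ at $r=z_t-x_1$, as in Section \ref{S4}. Put $\varrho=A_4/A_3$, $G=-r$ and $H=t^3A_3$. From $A_2=1/t$ we get $\partial_iz_t=a_i^3/A_3$ and $\partial_tz_t=A_2^2/(2A_3)$. Hence
\[
\partial_iG=\mathbf 1_{i=1}-a_i^3/A_3,\qquad\partial_iH=3t^3a_i^3(a_i-\varrho),\qquad\partial_tH=t^3\big(3A_2A_3-\tfrac32\varrho A_2^2\big).
\]
Both gradients sum to zero and change sign once, from positive to negative. So $G$ and $H$ are nondecreasing functions of the gaps. Let
\[
\mathsf L_n=\sum_{i\le n}\partial_i^2+\sum_{i\le n}\Big(\mu_i+\sum_{j\le n,\,j\ne i}\frac1{x_i-x_j}\Big)\partial_i .
\]
For $n$ isolated points, \eqref{alg} holds with $A_1$ in place of $-M$. Apply it to $\nabla z_t$ and $\nabla H$. For the second derivatives use $\partial_ia_j=a_j^2(\mathbf 1_{i=j}-a_i^3/A_3)$ and $A_{p+1}\le A_p/r$. With absolute implied constants, the result is
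\begin{equation}\label{gen}
\mathsf L_nG=\mu_1+J-\frac t{2H}-U+O(1/r),\qquad\mathsf L_nH=\partial_tH+V+O(H/r^2),
\end{equation}
where
\[
J=\sum_{j\ge2}\Big(\frac1{\xi_j}-\frac1{r+\xi_j}\Big),\qquad U=\frac{\langle\mu,a^3\rangle}{A_3},\qquad V=3t^3\big(\langle\mu,a^4\rangle-\varrho\langle\mu,a^3\rangle\big).
\]

The functions $r,H,\partial_tH,J,U,V$ converge as $n\to\infty$ to their values on the infinite configuration, and $J$ increases with $n$. The variable $\Xi=\sum_j(1+\xi_j)^{-7/4}$ has all moments, by \eqref{conc}. We have $r\le(t\Xi)^4$, $1/A_3\le r^3$, $H\le t^{3/2}$ and $|\partial_tH|\le5\sqrt t$. Together with \eqref{pair}, this bounds every term in \eqref{gen} except $J$ by a variable that does not depend on $n$ and has $L^2$ norm polynomial in $t$. The same variable serves for any configuration with larger gaps than $x$.

\smallskip
\noindent{\bf Step 2.} We claim that $\E\,\mathsf L_nF(x)\to0$ for $F\in\{G,H\}$. Take $\pi_i$ and $\Pi_n$ as in \eqref{Pi}, with parameter $1$. By \eqref{IBP} and $\sum_i\partial_iF=0$, we have $\E\,\mathsf L_nF=-\E\sum_i\pi_i\partial_iF$. Set $\beta_i=1+\xi_i$. Then $|\partial_iF|\le C_tr^3\beta_i^{-3}$, and $\pi_i/\beta_i=\sum_{j>n}(\xi_j-\xi_i)^{-1}\beta_j^{-1}$ increases with $i$. Chebyshev's sum inequality with weights $\beta_i$ gives
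\[
\sum_{i\le n}\pi_i|\partial_iF|\le C_tr^3\,\frac{\sum_{i\le n}\beta_i^{-2}}{\sum_{i\le n}\beta_i}\,\Pi_n .
\]
The coefficient of $\Pi_n$ is a function of $\xi_2,\dots,\xi_n$ with $L^2$ norm $O(n^{-5/3})$. The bracket in \eqref{Pi} has $L^2$ norm $O(n^{4/3})$. The claim follows. It also shows that $J(x)$ is integrable for $n=\infty$.

\smallskip
\noindent{\bf Step 3.} Put $v_l=\tilde g_l-g_l$. Let $y$ be the configuration with $y_1=x_1$ and gaps $\max(g_l,\tilde g_l)$. Define
\[
R_l=2(y_l-y_{l+1})\sum_{l+1<j\le n}(y_l-y_j)^{-3}\min\Big(\sum_{l<i<j}v_i^+,\sum_{l<i<j}v_i^-\Big).
\]
We construct a coupling of $x$ and $\tilde x$ such that, for all $n$, $t$ and $F\in\{G,H\}$,
\begin{equation}\label{sub}
\E\sum_{l<n}R_l\,\frac{\partial F}{\partial g_l}(y)\le\E\,\mathsf L_nF(y).
\end{equation}
Start from independent samples and freeze the coordinates beyond $N\ge n$. Run $dx_i=\sqrt2\,dB_i+\partial_i\log p_N\,ds$ and its analogue for $\tilde x$ with the same Brownian motions. The density $p_N$ vanishes at least linearly on the boundary of its domain. So the boundary has capacity zero and is never hit \cite{FOT}, and each system is a stationary strong solution.

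Since $m_n$ decreases, for $l<n$ the drift of $g_l$ is at most $\mu_l-\mu_{l+1}+\Gamma_l(x)$, where
\[
\Gamma_l(x)=\frac2{g_l}-\sum_{j\le n,\ j\ne l,l+1}\Big(\frac1{D_j}-\frac1{D_j+g_l}\Big),\qquad D_j=\operatorname{dist}(x_j,\{x_l,x_{l+1}\}).
\]
We have $\partial\Gamma_l/\partial D_j\ge2g_l(D_j+g_l)^{-3}$. Hence $\Gamma_l(x)\le\Gamma_l(y)-R_l$ when $v_l\le0$, and $\Gamma_l(\tilde x)\le\Gamma_l(y)-R_l$ when $v_l>0$. Each $v_l$ is continuously differentiable in time. So $y$ has the same martingale part as $x$, and its $l$-th gap has drift at most $\mu_l-\mu_{l+1}+\Gamma_l(y)-R_l$.

By It\^o's formula, the law of the pair at a uniform time in $[0,N]$ satisfies \eqref{sub} with an error of at most $2\|F\|_\infty/N$. Take a subsequential weak limit as $N\to\infty$. The left side is lower semicontinuous. The right side converges, because $|\mathsf L_nF(y)|\le C_{n,t}(1+1/g_1)$ and $1/g_1$ is integrable with a fixed law. This proves \eqref{sub}.

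\smallskip
\noindent{\bf Step 4.} From now on $n=\infty$. Write $\df F=F(y)-F(x)$ and
\[
\delta_j=\df{\xi_j}=\sum_{l<j}v_l^+,\qquad\omega(j)=\E\delta_j,\qquad w(t)=\sup_j\frac{\omega(j)}{t^2+j^{2/3}},\qquad q(t)=\E\df H\ge0 .
\]
The function $w$ is nonincreasing, and it is bounded because $\delta_j\le\tilde\xi_j$. Let $\Omega_t$ be the event that $|\xi_j-d_j|+|\tilde\xi_j-\tilde d_j|\le\max(j,t^3)^{1/2}$ for all $j$. By \eqref{conc}, $\PP(\Omega_t^c)\le Ce^{-ct}$. For large $t$, on $\Omega_t$, every configuration on the segment from $x$ to $y$ has
\[
r\asymp t^2,\qquad a_j\asymp(t^2+j^{2/3})^{-1},\qquad A_p\asymp t^{3-2p}.
\]
It follows that $0\le-\df r\le Ct^3\sum_j\delta_j(t^2+j^{2/3})^{-3}$ on $\Omega_t$, and so
\[
\E\big[\mathbf 1_{\Omega_t}(\delta_j+|\df r|)\big]\le Cw(t)(t^2+j^{2/3}).
\]
Thus $\E[\mathbf 1_{\Omega_t}|\df{A_p}|]\le Cw(t)t^{3-2p}$. In particular $q(t)\le Cw(t)+o(1)$.

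With $u_j=\delta_j+\df r$ we have $\df{a_j^p}=-pu_j\int_0^1(r+\xi_j+\theta u_j)^{-p-1}d\theta$, a product of two monotone sequences. On $\Omega_t$ its total variation over $2^l\le j\le2^{l+1}$ is therefore at most $C(\delta_{2^{l+1}}+|\df r|)(t^2+2^{2l/3})^{-p-1}$. Consequently
\[
\E\big[\mathbf 1_{\Omega_t}|\df U|\big]\le Ctw(t)\Theta_2(t^2),\qquad\E\big[\mathbf 1_{\Omega_t}|\df V|\big]\le Ctw(t)\Theta_3(t^2).
\]
Each summand of $J$ increases with $r$ and decreases with $\xi_j$, so $\df J\le0$ always. Let $k=\lceil t^3\rceil$. On $\Omega_t$ the summands with $k\le j\le2k$ give $\df J\le-c\delta_k/t$. Also $\partial G/\partial g_l=\sum_{j>l}a_j^3/A_3\ge c$ there, for $l\le k$.

Now subtract the limit in Step 2 from \eqref{sub} and use \eqref{gen}. By Step 1, $\Omega_t^c$ contributes an exponentially small error. For large $t$ we obtain
\begin{align}
q'(t)&\ge-Ctw(t)\Theta_3(t^2)-Ct^{-4},\label{IH}\\
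\frac{\omega(k)}t+\E\Big[\mathbf 1_{\Omega_t}\sum_{l\le k}R_l\Big]&\le Ctq(t)+Ctw(t)\Theta_2(t^2)+Ct^{-2}.\label{IG}
\end{align}

\smallskip
\noindent{\bf Step 5.} We show that $\omega(k)=o(k^{2/3})$. Fix a large integer $K$. Let $k_p=\lceil(p/K)^{3/2}k\rceil$, $I_p=[k_p,k_{p+1})$ and $V_p^\pm=\sum_{i\in I_p}v_i^\pm$. On $\Omega_t$, both $\xi_{k_p}$ and $\tilde\xi_{k_p}$ equal $(c_\alpha p/K+o(1))t^2$. Hence $V_p^+-V_p^-=o(t^2)$.

Let $2\le p<K$. The gaps of $y$ in $I_{p-1}$ sum to at least $ct^2/K$, and $|I_{p+1}|\ge ct^3K^{-3/2}$. For $l\in I_{p-1}$ and $j\in I_{p+1}$ we have $y_l-y_j\le Ct^2/K$. Therefore, on $\Omega_t$,
\[
\sum_{l\in I_{p-1}}R_l\ge cK^{1/2}t^{-1}\big(V_p^+-o(t^2)\big),
\]
with $c$ independent of $K$. Sum over $p$, and note that $\delta_{k_2}\le Ct^2/K$ on $\Omega_t$. The right side of \eqref{IG} is $O(t)$, so $\omega(k)\le CK^{-1/2}t^2+o(t^2)$. As $K$ was arbitrary, the claim follows.

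\smallskip
\noindent{\bf Step 6.} By Step 5, $w(t)\to0$ and $q(t)\to0$. Integrating \eqref{IH} over $[t,\infty)$ gives $q(t)\le Cw(t)\Theta_2(t^2)+Ct^{-3}$. Then \eqref{IG} gives
\[
\omega(k)t^{-2}\le Cw(t)\Theta_2(t^2)+Ct^{-3}.
\]
By Step 5 there are arbitrarily large $k$ such that $\omega(k)k^{-2/3}\ge\omega(j)j^{-2/3}$ for all $j\ge k$. For these $k$ and $t=k^{1/3}$ we have $w(t)\le\omega(k)t^{-2}$. Since $\Theta_2(t^2)\to0$, we get $\omega(k)\le C/t$. But $\omega$ is nondecreasing, so $\omega\equiv0$. Thus $\tilde g\le g$ almost surely. By symmetry the two gap sequences have the same law.

By Proposition \ref{Pap}, $x_1=\lim_kk^{-1}\sum_{j\le k}(\xi_j-d_j)$ in $L^2$. So $x$ and $\tilde x$ have the same law, which determines $m$ through \eqref{DLR}. By Proposition \ref{Pdbm}, the two ensembles agree in law after $(\tilde b-b)t$ is added to the first. This changes its drifts by $b-\tilde b$. The resampling law of the top curve determines $\mu_1$, so $b=\tilde b$.
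\end{proof}

\section{Construction of the ensembles}\label{S7}
We first produce a regular law of each positive curvature, and then assemble the proof of Theorem \ref{T1}.

\subsection{Existence}

\begin{proposition}\label{Pex}
If $\|\mu\|<\infty$ and $\alpha>0$, then $\cG(\mu)$ contains a regular law of curvature $\alpha$.
\end{proposition}
\begin{proof}
{\bf Step 1.} For each $\varpi$, the point process $\{\mathcal A_i^{\mathrm{hs}}(t)\}_{i\ge1}$ converges to the Airy point process as $t\to\infty$ \cite[Section 6.3]{DY}. Its density at $u$ is the integral for $K_{12}$ in \cite[Section 7.4, Step 2]{DY}. The integrand there is $e^{z^3/3-w^3/3-u(z-w)}$ times a factor bounded polynomially in $z,w$, uniformly in large $t$, and $\operatorname{Re}(z-w)\ge6$ on the contours. So the density is at most $Ce^{-6u}$ for $u\ge0$, and
\begin{equation}\label{TW}
\mathcal A_1^{\mathrm{hs}}(t)\Rightarrow\mathcal A_1(0).
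\end{equation}
Take $\varpi=0$. By Lemma \ref{Lreg} and Proposition \ref{Pap}, some extremal component is a regular law in $\cG(0)$ of curvature $\sqrt2$. Brownian scaling gives a regular $\PP^0\in\cG(0)$ of curvature $\alpha$.

\smallskip
\noindent{\bf Step 2.} Let $\mu^n$ be the sequence with partial sums $S_k\mathbf 1_{k\le n}$, and let $Y=\sum_i\mu_i^nx_i$. Then $|Y|\le C_n\xi_{n+1}$. Suppose $\theta\in[0,1]$ and $\E^0e^{\theta Y}<\infty$. The law proportional to $e^{\theta Y}\PP^0$ lies in $\cG(\theta\mu^n)$. It is equivalent to $\PP^0$, so it is extremal with curvature $\alpha$, and hence regular. By Proposition \ref{Pap} and (E1), it integrates $e^{\epsilon|Y|}$ for some $\epsilon>0$ independent of $\theta$. We thus reach $\theta=1$ in finitely many steps. Call the resulting law $\PP^n$. The bounds of Proposition \ref{Pap} hold uniformly in $n$.

\smallskip
\noindent{\bf Step 3.} We show that $\cL-\ell_1(0)$ is tight under $\PP^n$. The tilt depends only on $x$. So the conditional law of $\cL$ given $x$, the function $m$ and the constant $b$ are the same as under $\PP^0$. By Proposition \ref{Pdbm} and \eqref{eps}, there is a $t_0$ independent of $n$ such that
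\[
\PP^n\big(\cL_1(t)\ge e(t)+bt-\sqrt t\big)\ge3/4\qquad(t\ge t_0).
\]
For $r\ge1$ we have $M(r)\le M(1)+r^{3/4}\Xi$, with $\Xi$ as in Section \ref{S6}. Both $M(1)$ and $\Xi$ are tight. So $e(t)-x_1=\min_r(r-tM(r))$ is tight from below. With (E2) this gives $\ell_1(t)-\ell_1(0)\ge-C(t)$, uniformly in $n$. By \eqref{gap} a similar bound holds for each $\ell_k(t)-\ell_1(0)$. By (E3), for each $k$ the functions $\ell_k-\ell_1(0)$ are then bounded and Lipschitz on compact sets, uniformly in $n$. Tightness follows from (E2) and the bound on $\Var X_k(0)$.

\smallskip
\noindent{\bf Step 4.} Let $\PP$ be a subsequential limit. Fix $k$ and $t>0$, and let $h$ be the tent function on $[0,2t]$ with $h(t)=1$. Consider the event
\[
E=\Big\{\cL_k(t)-\cL_{k+1}(t)\le\epsilon,\ \Big|\int h'\,dX_k\Big|\le K\Big\}.
\]
The events $\tau_{j\epsilon h}E$, $0\le j\le1/\epsilon$, are disjoint. So \eqref{CM} gives $\PP^n(E)\le C(K,k,t)\epsilon$, and under $\PP$ the curves are almost surely distinct at time $t$. The resampling laws are weakly continuous at strictly ordered boundary data \cite[proof of Lemma A.2]{DY}, and $\mu_i^n=\mu_i$ for $i\le n$. The Gibbs property, including non-intersection, therefore passes to the limit, and $\PP\in\cG(\mu)$.

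The uniform bounds \eqref{conc}, \eqref{gap} and Proposition \ref{Pap} imply that $\PP$-almost surely $k^{-2/3}\xi_k\to c_\alpha$, and that $2^{-l}(\cL_1(2^l)-\cL_k(2^l))\to0$ for each $k$. An extremal component with these properties is regular. Its curvature is $\alpha$, by Proposition \ref{Pap} and Lemma \ref{Lcurv}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S72}
Let $\cL^{\mu,\alpha}$ have the law from Proposition \ref{Pex}, shifted so that $\E x_1=0$. Part (1) follows from Proposition \ref{Pap} and \eqref{conc}. Part (3) follows from the extremal decomposition, Lemma \ref{Lreg} and Propositions \ref{Pap} and \ref{Puniq}.

For part (2), note that part (1) gives $z_t\sim\alpha t^2/2$ and $\sigma_t\to\sigma$. Proposition \ref{Pdbm} then gives finite-dimensional convergence with a centering built from $e(t)$ and $e'(t)$. We make this centering deterministic. Let $\zeta_j=x_j+d_j$. By \eqref{conc}, Proposition \ref{Pap} and (E1), almost surely $\zeta_j=O(j^{1/5})$ and $\zeta_1+\dots+\zeta_j=O(j^{3/4})$. The function
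\[
\bar m(z)=m(z)-\sum_j\Big(\frac1{z-x_j}-\frac1{z+d_j}\Big)
\]
is tail measurable, hence deterministic. Taylor expansion and summation by parts give
\[
m(z)-\bar m(z)=\sum_j\frac{\zeta_j}{(z+d_j)^2}+O\Big(\sum_j\frac{\zeta_j^2}{(z+d_j)^3}\Big)=O(z^{-7/8}).
\]
So $\bar e(t)=\min_{z>0}(z+t\bar m(z))$ satisfies $e-\bar e\to0$. Both $e''$ and $\bar e''$ tend to $-\alpha$, so also $e'-\bar e'\to0$. We may therefore take $h_t=\bar e(t)+bt$ and $v_t=2\sigma^2(\bar e'(t)+b)$. The means of the rescaled curves converge pointwise by (E1), and locally uniformly by (E3). Then (E2) gives tightness, which proves part (2).\qed

\smallskip
For alternating drifts, \eqref{TW} and part (3) show that the ensemble of \cite{DY} is $\cL^{\mu,\sqrt2}$ plus an independent random constant. Comparing \eqref{TW} with part (2) shows that this constant is deterministic.

\appendix
\section{Proof of Lemma \ref{Lmono}}\label{SA}
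We prove parts (b) and (c). Discretize time with mesh $\epsilon=2^{-j}T$. Replace the avoidance constraint by the energy $\sum_t\sum_{i\le N}\Phi(\cQ_i(t)-\cQ_{i+1}(t))$, where $\Phi(u)=K(u^-)^2$ and $\cQ_{N+1}=f$. The resulting law is the equilibrium of a Langevin diffusion with a uniformly convex potential. Run the two diffusions with the same noise, starting from the chords.

Put $u_i=\cQ_i'-\cQ_i$, $v_i=u_i-u_{i+1}$ and $U_k=u_1+\dots+u_k$. Let $\mathsf D$ be $\epsilon^{-1}$ times the discrete Laplacian in $t$. Since $\Phi'$ is nondecreasing and Lipschitz, there are bounded $c_i\ge0$, with $c_0=0$, such that
\[
\dot u_i=\mathsf Du_i+c_{i-1}v_{i-1}-c_iv_i\quad(i<N),\qquad\dot u_N=\mathsf Du_N+c_{N-1}v_{N-1}-\chi .
\]
Here $\chi=c_Nu_N$ in case (b), and $\chi=-\Phi'(\cQ_N-f)\ge0$ in case (c). In case (b),
\[
\dot U_k=\mathsf DU_k+c_k(U_{k-1}+U_{k+1}-2U_k)\quad(k<N),\qquad\dot U_N=\mathsf DU_N+c_N(U_{N-1}-U_N).
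\]
In case (c),
\[
\dot v_k=\mathsf Dv_k+c_{k-1}v_{k-1}-2c_kv_k+c_{k+1}v_{k+1},
\]
with the last term replaced by $\chi$ when $k=N-1$. Both linear systems have nonnegative off-diagonal coefficients, sources, boundary values and initial values. Their solutions therefore stay nonnegative.

Let the running time, then $K$, then $j$ tend to infinity, and take subsequential weak limits of the couplings. In the last limit the conditioning events decrease to the event of weak ordering. This agrees almost surely with strict ordering by \cite[Corollary 2.9]{CH}. So the marginals converge to the required bridges, and the inequalities persist.\qed

\end{document}
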